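\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\R{\mathbb R}
\def\p{\partial}
\def\ve{\varepsilon}
\def\dl{\delta}
\def\ls{\lesssim}
\newcommand{\w}[1]{\langle {#1} \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of almost global existence for 2-D quadratic
quasilinear wave equations in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For 2-D quadratic quasilinear wave equations outside a star-shaped obstacle,
with Dirichlet boundary condition and data of size $\ve$, Hou and Yin
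[arXiv:2611.01471] have shown that the first null condition alone gives a
lifespan of at least $e^{\kappa/\ve^2}$. We give a shorter proof of their
theorem, including all of its decay estimates. One multiplier bounds the
energy uniformly up to the top order. The decay then follows from an explicit
supersolution, one integration by parts, and integration along light rays.
No normal form, Littlewood--Paley decomposition, or alternation between energy
and decay estimates is needed. The proof also uses less regularity and gives
slightly stronger conclusions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main results and remarks}

Let $\cO\subset\R^2$ be a compact obstacle with smooth boundary and with the
origin in its interior, and let $\cK=\R^2\setminus\cO$. We study the problem
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u=Q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u, && (t,x)\in[0,\infty)\times\cK,\\
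&u=0, && (t,x)\in[0,\infty)\times\p\cK,\\
&(u,\p_tu)(0,x)=(\ve u_0,\ve u_1)(x), && x\in\cK.
\end{aligned}
\right.
\end{equation}
Here $\Box=\p_t^2-\Delta$, $\p=(\p_0,\p_1,\p_2)=(\p_t,\nabla)$, and repeated
Greek indices are summed from $0$ to $2$. The coefficients
$Q^{\alpha\beta}=Q^{\beta\alpha}$ are smooth, with
\[
Q^{\alpha\beta}(z)=Q^{\alpha\beta\gamma}z_\gamma+\tilde Q^{\alpha\beta}(z),
\qquad \tilde Q^{\alpha\beta}(z)=O(|z|^2),
\]
and they satisfy the first null condition
\begin{equation}\label{null}
Q^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma=0
\quad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2.
\end{equation}
The fixed functions $u_0,u_1$ vanish for $|x|\ge M_0$ and satisfy
\begin{equation}\label{data}
\|u_0\|_{H^{2N+1}(\cK)}+\|u_1\|_{H^{2N}(\cK)}\le1.
\end{equation}
For all small $\ve$ we assume the compatibility conditions: the time
derivatives computed from \eqref{QWE} obey
\begin{equation}\label{compat}
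\p_t^ju(0,\cdot)|_{\p\cK}=0,\qquad 0\le j\le 2N.
\end{equation}
Let $w_{hom}$ solve $\Box w_{hom}=0$ with the initial and boundary values of
\eqref{QWE}. We use the vector fields $Z=\{\p,\Omega\}$, where
$\Omega=x_1\p_2-x_2\p_1$, and the good derivatives
$\bar\p_i=\p_i+\frac{x_i}{|x|}\p_t$, $i=1,2$.

\begin{theorem}\label{thm1}
Let $\cO$ be star-shaped, $N\ge30$ and $0<\dl\le10^{-2}$, and assume
\eqref{null}--\eqref{compat}. There are $\ve_0,\kappa,C>0$ such that, for
$0<\ve\le\ve_0$, problem \eqref{QWE} has a solution
$u\in\bigcap_{j=0}^{2N+1}C^j([0,e^{\kappa/\ve^2}),H^{2N+1-j}(\cK))$.
For $|a|\le2N-30$ it satisfies
\begin{subequations}
\begin{align}
|\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t-|x|}^{\dl-1},\label{thm:a}\\
|\bar\p Z^au|&\le C\ve\w{x}^{-1/2}\w{t+|x|}^{\dl-1},\label{thm:b}\\
|Z^au|&\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{\dl-1/2},\label{thm:c}\\
|\p Z^a(u-w_{hom})|&\le C\ve^2\w{t}^{-1}\qquad\text{if }|x|\le t/2.\label{thm:d}
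\end{align}
\end{subequations}
For every $R>1$, with $\cK_R=\cK\cap\{|x|\le R\}$,
\begin{equation}\label{thm:loc}
\sum_{|a|\le2N-25}\|\p^au\|_{L^2(\cK_R)}\le\frac{C_R\ve}{1+t},\qquad
\sum_{|a|\le2N-25}\|\p^a(u-w_{hom})\|_{L^2(\cK_R)}\le\frac{C_R\ve^2}{1+t}.
\end{equation}
Finally,
\begin{equation}\label{thm:energy}
\sum_{|a|\le2N}\|\p Z^au(t)\|_{L^2(\cK)}\le C\ve.
\end{equation}
\end{theorem}

\begin{remark}
The case $N\ge53$, $\dl=10^{-3}$ contains Theorem 1.1 of Hou and Yin
\cite{HY}, to whom the result is due. There \eqref{thm:a}, \eqref{thm:b} and
\eqref{thm:d} are stated for $|a|\le2N-46$, the last one for $|x|\le t/10$.
Estimate \eqref{thm:c} is stated for $|a|\le2N-52$ with $0.003$ in place of
$\dl$, and \eqref{thm:loc} is stated as above. It is also assumed in \cite{HY}
that the second null condition, the analogue of \eqref{null} for the cubic
terms, fails. We need no assumption on those terms.
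\end{remark}

\begin{remark}
Differentiating \eqref{compat} at $\ve=0$ gives the compatibility conditions
of the linear problem, so $w_{hom}$ is as regular as $u$. The assertions that
do not involve $w_{hom}$ use \eqref{compat} only for the given $\ve$.
\end{remark}

\begin{remark}
Apart from elliptic regularity and the Sobolev and interpolation inequalities,
we quote two classical results, both of which are also used in \cite{HY}:
local existence, and the decay of local energy for the linear homogeneous
equation. They are stated in Section \ref{sect2}. Everything else is proved
here.
\end{remark}

\subsection{Previous results}

In three dimensions, Keel, Smith and Sogge proved global existence outside a
star-shaped obstacle under the null condition \cite{KSS02}, and almost global
existence without it \cite{KSS04}. Metcalfe and Sogge \cite{MS} reproved the
latter result by energy methods. In two dimensions the known lower bounds for
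the lifespan $T_\ve$ are as follows.

\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Null conditions assumed & Lifespan & Cauchy problem & Dirichlet problem\\
\hline
none & $T_\ve\ge c/\ve^2$ & \cite{Hormander} & \cite{DHY}\\
\hline
first & $T_\ve\ge e^{c/\ve^2}$ & \cite{Alinhac1} & \cite{HY}\\
\hline
first and second & $T_\ve=\infty$ & \cite{Alinhac1} & \cite{HYY}\\
\hline
\end{tabular}
\end{center}

$\bullet$ For cubic nonlinearities in exterior domains, the bound
$T_\ve\ge e^{c/\ve^2}$ is due to Kubo \cite{Kubo}. He combined the cut-off
method of Shibata and Tsutsumi \cite{ST} with weighted pointwise estimates.

$\bullet$ For general quadratic nonlinearities, Lai, Ren and Xu \cite{LRX}
came within a logarithmic factor of $\ve^{-2}$, using the scaling multiplier
together with a ghost weight. Ding, Hou and Yin \cite{DHY} removed the
logarithm.

$\bullet$ Under the null conditions, Hou, Yin and Yuan \cite{HYY} decomposed
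the null forms and removed one of them by a normal form. To our knowledge, the
only previous proof for the Dirichlet problem in the middle row is that of
\cite{HY}. It adds further linear estimates to the scheme of \cite{HYY}, some
of them proved by Littlewood--Paley theory. It then improves the energy, local
decay and pointwise bounds in a sequence of rounds.

\subsection{Sketches of the proof}

The proof is a continuity argument in three steps. Write $r=|x|$ and
$\p_\pm=\p_t\pm\p_r$.

\emph{Energy.} We add a Morawetz multiplier to the ghost weight multiplier of
Alinhac \cite{Alinhac1}, and we commute vector fields as in \cite{MS}. Related
combinations appear in \cite{LNS,LRX}. In two dimensions the Morawetz identity
contains a term $r^{-3}\phi^2$ of the wrong sign, a well-known obstruction
(see \cite{HM}). We do not try to correct this sign. For $\phi=Z^au$ with
$a\ne0$, the term is controlled by the positive terms of the same identity at
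order $|a|-1$. For $\phi=u$ it is integrable by the bootstrap assumption. This
gives \eqref{thm:energy} at once. Interpolation then recovers the derivatives
lost in the rest of the proof, at the cost of a power of $\w{t-r}$ only.

\emph{Decay of $Z^au$.} The cut-off method \cite{ST,Kubo} reduces this to the
Cauchy problem. There the fundamental solution is positive, so one can argue
by comparison, as John \cite{John} did in three dimensions. We compare with an
explicit supersolution. The quadratic terms miss the free decay rate by a
logarithm. They form a divergence, a fact also used in \cite{DHY}, and one
integration by parts removes the logarithm. The cubic terms are a derivative
plus terms containing a good derivative, as observed in \cite{HY}. We take
this derivative to be $\p_-$ instead of $\p_t$. Then it can be removed by an
explicit integral along outgoing rays, as in geometric optics.

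\emph{Decay of the derivatives.} This follows from the decay of $Z^au$ by
integrating the equation for $r^{1/2}u$ along incoming and outgoing rays, in
the manner of Lindblad \cite{Lindblad} and Katayama and Kubo \cite{KK}.

Section \ref{sect2} collects standard facts and the algebra of the
nonlinearity. Section \ref{sect3} treats the Cauchy problem, Section
\ref{sect4} the energy, and Section \ref{sect5} the decay.

\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $x=r\omega$, $\omega=(\cos\theta,\sin\theta)$,
$\omega^\perp=(-\sin\theta,\cos\theta)$ and $\hat\omega=(1,-\omega)$. Thus
$\Omega=\p_\theta$ and $\bar\p=\omega\p_++\omega^\perp r^{-1}\Omega$.
\item $\w{x}=(1+|x|^2)^{1/2}$, and $\p^{\le j}f$ is the collection of all
$\p^af$ with $|a|\le j$. It is empty if $j<0$.
\item $M\ge\max\{M_0,1\}$ is fixed so that $\cO\subset\{r<M\}$. The smooth
function $\chi(r)$ equals $0$ for $r\le M+1$ and $1$ for $r\ge M+2$.
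\item $p=t+r+M+1$, $q=t-r+M+1$, and
$\cC_T=\{(t,x)\in[0,T]\times\overline\cK:q\ge1\}$. On $\cC_T$,
\begin{equation}\label{weights}
r\approx\w{x},\qquad q\approx\w{t-r},\qquad p\approx\w{t+r}\approx\w{t},
\qquad p=q+2r\ls rq.
\end{equation}
\item $|f|_j=\sum_{|a|\le j}|Z^af|$ and
$[f]_j=|\bar\p f|_j+r^{-1}|\p f|_j$. These are pointwise quantities.
\item Constants in $\ls$ and $\approx$ may depend on $\cO,M,Q,N,\dl$ and on a
radius $R$. They never depend on $\ve$, on $T$, or on the bootstrap parameter
$\ve_1$.
\end{itemize}

\section{Preliminaries}\label{sect2}

\subsection{Several useful lemmas}

We use the standard local theory in the following form (see \cite{DH}; finite
propagation speed reduces the problem to a bounded domain).

\begin{lemma}\label{lem:local}
For small $\ve$, problem \eqref{QWE} has a unique maximal solution with the
regularity stated in Theorem \ref{thm1}. It vanishes for $r\ge t+M$. It exists
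beyond $t=1$, and $\|\p^{\le2N+1}u(t)\|_{L^2(\cK)}\ls\ve$ for $t\le1$. It
extends past any finite time up to which this norm stays bounded and $|\p u|$
stays small.
\end{lemma}

The second quoted result is the decay of local energy
(\cite{Morawetz,Vainberg}; see the proof of Lemma 3.2 in \cite{Kubo} for this
form). Let $\cO$ be star-shaped, $\Box w=0$ and $w|_{\p\cK}=0$, with data in
$H^1_0\times L^2$ supported in $\{r\le R\}$. Then
\begin{equation}\label{LED}
\|\p^{\le1}w(t)\|_{L^2(\cK_R)}\ls
\frac{\|w(0)\|_{H^1}+\|\p_tw(0)\|_{L^2}}{\w{t}\ln^2(2+t)}.
\end{equation}

\begin{lemma}
Let $j\ge1$ and $R\ge M$, and let
$w\in\bigcap_{i\le j}C^i([0,T],H^{j-i}(\cK))$ vanish on $\p\cK$. Then
\begin{equation}\label{ellip}
\|\p^{\le j}w\|_{L^2(\cK_R)}\ls\sum_{i<j}\|\p^{\le1}\p_t^iw\|_{L^2(\cK_{R+1})}
+\|\p^{\le j-2}\Box w\|_{L^2(\cK_{R+1})}.
\end{equation}
If $\cO$ is star-shaped, and $\Box w$ and the data of $w$ are supported in
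$\{r\le R\}$, then
\begin{equation}\label{loc}
\w{t}\|\p^{\le j}w(t)\|_{L^2(\cK_R)}\ls\|w(0)\|_{H^j}+\|\p_tw(0)\|_{H^{j-1}}
+\sup_{s\le t}\w{s}\|\p^{\le j-1}\Box w(s)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{ellip}, apply elliptic regularity for the Dirichlet problem to
$\Delta\p_t^iw=\p_t^{i+2}w-\p_t^i\Box w$, and use induction on the number of
spatial derivatives. For \eqref{loc}, apply Duhamel's formula and \eqref{LED}
to $\p_t^iw$ for $i<j$, note that
$\int_0^t\w{t-s}^{-1}\ln^{-2}(2+t-s)\w{s}^{-1}ds\ls\w{t}^{-1}$, and use
\eqref{ellip}.
\end{proof}

The commutators $[Z,\p]$ are constant combinations of the $\p$'s, and the
commutators $[\Omega,\bar\p]$ are constant combinations of the $\bar\p$'s.
Also $[\p_j,\bar\p_i]=(\p_j\omega_i)\p_t$ and $|\p_j\omega_i|_l\ls r^{-1}$.
Hence, on $\cK$,
\begin{equation}\label{equiv}
|\p f|_j\approx\sum_{|a|\le j}|\p Z^af|,\qquad
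[f]_j\approx\sum_{|a|\le j}[Z^af]_0,\qquad [f]_j\ls|\p f|_j.
\end{equation}
Since $\p_r=\omega\cdot\nabla$ and
$\nabla=\omega\p_r+\omega^\perp r^{-1}\p_\theta$, we also have
\begin{equation}\label{polar}
|f|_j\approx\sum_{i_0+i_1+i_2\le j}|\p_t^{i_0}\p_r^{i_1}\p_\theta^{i_2}f|.
\end{equation}
In polar coordinates,
\begin{equation}\label{box}
\Box f=\p_-\p_+f-r^{-1}\p_rf-r^{-2}\Omega^2f
=r^{-1/2}\p_-\p_+(r^{1/2}f)-r^{-2}(\Omega^2+\tfrac14)f.
\end{equation}

\begin{lemma}\label{lem:calc}
Let $T\ge1$, and let $f$ be a sufficiently regular function on
$[0,T]\times\overline\cK$ supported in $\cC_T$.

{\rm(i)} $r^{1/2}|f(t,x)|\ls\sum_{|a|\le2}\|Z^af(t)\|_{L^2(\cK)}$.

{\rm(ii)} Let $i<j<l$ and $\vartheta=\frac{j-i}{l-i}$. If
$|f|_i\le r^\mu q^{\nu_0}$ and $|f|_l\le r^\mu q^{\nu_1}$ on $\cC_T$, then
$|f|_j\ls r^\mu q^{(1-\vartheta)\nu_0+\vartheta\nu_1}$ there.

{\rm(iii)} If $(t,r\omega)\in\cC_T$ and $r\ge M$, then
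\begin{align}
|f|_j(t,r\omega)&\ls\int_r^{(p-1)/2}|\p_-f|_j(t+r-\rho,\rho\omega)\,d\rho,
\label{in}\\
|f|_j(t,r\omega)&\ls|f|_j(q-1,M\omega)
+\int_M^r|\p_+f|_j(t-r+\rho,\rho\omega)\,d\rho.\label{out}
\end{align}
On the ray in \eqref{in}, $p$ is constant and $q$ takes the value $p-2\rho$.
On the ray in \eqref{out}, $q$ is constant.
\end{lemma}

\begin{proof}
Cover $\cK$ by $\cK_M$ and by annuli of width $1$, and use the coordinates
$(r,\theta)$ on the annuli. By \eqref{polar}, (i) is the embedding
$H^2\subset L^\infty$ on each piece. Likewise, (ii) is the inequality
$\|f\|_{C^j}\ls\|f\|_{C^i}^{1-\vartheta}\|f\|_{C^l}^{\vartheta}$ on the
product of a piece with a unit time interval, where $r$ and $\max\{q,1\}$ vary
by bounded factors. For (iii), note that $\p_t,\p_r,\p_\theta$ commute with
$\p_\pm$. Both rays stay in $\cC_T$, and the first one ends on $\{q=1\}$,
where $f$ and its derivatives vanish.
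\end{proof}

\subsection{Null conditions}

For a solution $u$ of \eqref{QWE}, put
\begin{gather*}
h^{\alpha\beta}=Q^{\alpha\beta}(\p u),\qquad
P=\Box-h^{\alpha\beta}\p^2_{\alpha\beta},\\
\Box u=F=F_2+F_3,\qquad
F_2=Q^{\alpha\beta\gamma}\p_\gamma u\,\p^2_{\alpha\beta}u,\qquad
F_3=\tilde Q^{\alpha\beta}(\p u)\p^2_{\alpha\beta}u.
\end{gather*}
With the convention $\bar\p_0=0$ we have
\begin{equation}\label{frame}
\p_\alpha f=\hat\omega_\alpha\p_tf+\bar\p_\alpha f,\qquad
\p^2_{\alpha\beta}f=\hat\omega_\alpha\hat\omega_\beta\p_t^2f
+\hat\omega_\alpha\bar\p_\beta\p_tf+\bar\p_\alpha\p_\beta f.
\end{equation}
Suppose that each index of $Q^{\alpha\beta\gamma}$ is contracted with a
derivative or with $\hat\omega$. By \eqref{null} and \eqref{frame}, the result
is a sum of products with bounded coefficients, each of which contains a good
derivative. For example,
$\cN(f,g)=Q^{\alpha\beta\gamma}\p_\gamma f\,\p^2_{\alpha\beta}g$ satisfies
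\begin{equation}\label{nullform}
|\cN(f,g)|\ls|\bar\p f||\p^2g|+|\p f||\bar\p\p g|.
\end{equation}

\begin{lemma}
If $|\p u|_N\ls1$ and $1\le j\le2N$, then
\begin{align}
|F_2|_{j-1}&\ls[u]_N|\p u|_j+|\p u|_N[u]_j,\label{F2}\\
|F|_{j-1}+\sum_{|a|\le j}|PZ^au|
&\ls[u]_N|\p u|_j+|\p u|_N[u]_j+|\p u|_N^2|\p u|_j\ls|\p u|_N|\p u|_j.
\label{F}
\end{align}
\end{lemma}

\begin{proof}
Condition \eqref{null} is rotation invariant. Therefore
$Z\cN(f,g)-\cN(Zf,g)-\cN(f,Zg)$ is a form of the same type whose coefficients
satisfy \eqref{null}. Expand $Z^aF$ for $|a|\le j-1$, and
$PZ^au=Z^aF-h^{\alpha\beta}\p^2_{\alpha\beta}Z^au$ for $|a|\le j$, by the
Leibniz and chain rules. In each resulting product, every factor $\p u$
carries at most $j$ further vector fields, and all the factors together carry
at most $2N+1$. So at most one factor carries more than $N$. Now apply
\eqref{nullform} to the quadratic terms, and use \eqref{equiv}.
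\end{proof}

\begin{lemma}\label{lem:structure}
One can write
\begin{equation}\label{structure}
F_2=\p_\alpha J^\alpha,\qquad F_3=r^{-1/2}\p_-(r^{1/2}G)+B,
\end{equation}
where $J,G,B$ are supported in the support of $u$ and satisfy, whenever
$|\p u|_j\ls1$,
\begin{equation}\label{JGB}
|J|_j\ls|\p u|_j^2,\qquad|G|_j\ls|\p u|_j^3,\qquad
|B|_{j-1}\ls[u]_j|\p u|_j^2.
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
J^\alpha=(Q^{\alpha\beta\gamma}-\tfrac12Q^{\beta\gamma\alpha})
\p_\beta u\,\p_\gamma u,\qquad
G=\frac12\int_0^{\p_tu}\tilde Q^{\alpha\beta}(s\hat\omega)
\hat\omega_\alpha\hat\omega_\beta\,ds.
\]
The first identity in \eqref{structure} follows from
$Q^{\alpha\beta\gamma}=Q^{\beta\alpha\gamma}$. Since $\p_-\omega=0$, the
second one holds with
\[
B=\big(\tilde Q^{\alpha\beta}(\p u)-\tilde Q^{\alpha\beta}(\hat\omega\p_tu)\big)
\p^2_{\alpha\beta}u
+\tilde Q^{\alpha\beta}(\hat\omega\p_tu)
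\big(\p^2_{\alpha\beta}u-\tfrac12\hat\omega_\alpha\hat\omega_\beta\p_-\p_tu\big)
+\frac{G}{2r}.
\]
Use \eqref{frame}, $\frac12\p_-=\p_t-\frac12\omega\cdot\bar\p$ and Taylor's
formula. They show that $B$ is a sum of terms $\bar\p u\,\p u\,\p^2u$,
$(\p u)^2\bar\p\p u$ and $r^{-1}(\p u)^3$, and that $G$ is a sum of terms
$(\p u)^3$. All coefficients are smooth functions of $(\omega,\p u)$. This
gives \eqref{JGB}.
\end{proof}

\section{Some pointwise estimates of the Cauchy problem}\label{sect3}

Let $E=\frac1{2\pi}(t^2-r^2)^{-1/2}\mathbf 1_{t>r}$ be the forward fundamental
solution on $\R^{1+2}$. Inside the light cone,
\begin{equation}\label{E}
0<E\le r^{-1/2}(t-r)^{-1/2},\qquad|\p E|\le\frac{E}{t-r}.
\end{equation}
In this section all sources are continuous on $(-\infty,T]\times\R^2$ and
supported in
\[
\Sigma=\{M+1\le r\le t+M\}.
\]
In particular they vanish for $t\le1$. Thus $E*f$ solves $\Box w=f$ with zero
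data and is supported in $\{q\ge1\}$, and $Z^a(E*f)=E*Z^af$ if $f\in C^{|a|}$.
All estimates below are for $q\ge1$. We fix a smooth function
$0\le\zeta\le1$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on
$[\frac12,\infty)$.

Estimates of the following type are known (compare \cite[Lemma 3.4]{Kubo}). We
give a direct proof.

\begin{lemma}\label{lem:barrier}
If $0<\lambda<\frac12$ and $|f|\le r^{-2}p^\lambda q^{-1-\lambda}$, then
$|E*f|\le C_\lambda\,p^{-1/2}q^{\lambda-1/2}$.
\end{lemma}

\begin{proof}
On the cone $\{q\ge1\}\subset\R^{1+2}$, set
\[
\phi_1=p^{-1/2}(q^{\lambda-1/2}-q^{-1/2}),\qquad
\phi_2=r^\lambda p^{-1}(1-q^{-\lambda}),\qquad
\phi=\tfrac2\lambda\phi_1-\phi_2.
\]
For $b=b(t,r)$ we have
$\Box(b\psi(q))=\psi(q)\Box b+\psi'(q)(2\p_+b+b/r)$. Using $2r=p-q$, we find
\begin{align*}
\Box\phi_1&=\lambda r^{-1}p^{-3/2}q^{\lambda-1/2}\ge\lambda r^{\lambda-1}p^{-2},\\
-\Box\phi_2&=\lambda^2(1-q^{-\lambda})r^{\lambda-2}p^{-1}
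+\lambda(1-2\lambda)r^{\lambda-1}p^{-1}q^{-1-\lambda}
-(1+2\lambda-q^{-\lambda})r^{\lambda-1}p^{-2}.
\end{align*}
Hence
\[
\Box\phi\ge\lambda^2(1-q^{-\lambda})r^{\lambda-2}p^{-1}
+\lambda(1-2\lambda)r^{\lambda-1}p^{-1}q^{-1-\lambda}\ge0.
\]
For $r\ge1$ this is at least $c_\lambda r^{-2}p^\lambda q^{-1-\lambda}$. To
see this, use the first term when $q\ge2r$, so that $q\ge2$ and $q\approx p$.
Use the second term when $q\le2r$, so that $r\approx p$.

Extend $\phi$ by zero. The distribution $\Box\phi$ has no singular part on
$\{q=1\}$, because this surface is characteristic and $\phi$ vanishes on it.
It has none on $\{r=0\}$, because $\phi$ is locally bounded and
$r|\p\phi|\to0$ there. Since $\phi=0$ for $t\le-M$ and $E\ge0$, we conclude
that $c_\lambda|E*f|\le E*\Box\phi=\phi\le\frac2\lambda\phi_1$.
\end{proof}

The endpoint $\lambda=0$ holds when the source is a divergence up to an
integrable error.

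\begin{lemma}\label{lem:div}
Let $f=\p_\alpha J^\alpha+B$, where $J\in C^1$ and $B$ are supported in
$\Sigma$ and
\[
|J|\le r^{-1}q^{-9/8},\qquad|\p_\alpha J^\alpha|\le r^{-2}q^{-9/8},\qquad
|B|\le r^{-9/4}q^{-9/8}.
\]
Then $|E*f|\ls(pq)^{-1/2}$.
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)$, let $p_0,q_0$ be the values of $p,q$ there, and put
$\zeta_0=\zeta(p/q_0)$. On the support of $1-\zeta_0$ we have $p\ge q_0/4$, so
$|(1-\zeta_0)f|\ls q_0^{-1/8}r^{-2}p^{1/8}q^{-9/8}$. By Lemma
\ref{lem:barrier} with $\lambda=\frac18$, this part of $f$ contributes
$O((p_0q_0)^{-1/2})$.

On the support of $\zeta_0$ we have $p\le q_0/2$, and so
\[
t_0-t-|x_0-x|\ge q_0-p\ge q_0/2,\qquad t_0-t+|x_0-x|\ge p_0-p\ge p_0/2.
\]
By the formula for $E$ and \eqref{E}, the function
$e(t,x)=\zeta_0E(t_0-t,x_0-x)$ therefore satisfies
$|e|+q_0|\p e|\ls(p_0q_0)^{-1/2}$. Integration by parts gives
\[
\Big|\iint ef\,dxdt\Big|\ls(p_0q_0)^{-1/2}
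\Big(\frac1{q_0}\iint_{r\le q_0}|J|\,dxdt+\iint|B|\,dxdt\Big).
\]
Since $dxdt=r\,drdqd\theta$, the last bracket is bounded.
\end{proof}

\begin{lemma}\label{lem:compact}
If $f\in C^1$ is supported in $\Sigma\cap\{r\le M+2\}$ and
$|f|+|\p f|\le\w{t}^{-1}$, then $|\p(E*f)|\ls q^{-1}$.
\end{lemma}

\begin{proof}
Write $E=\zeta(t-r)E+(1-\zeta(t-r))E$. Let the derivative fall on $f$ in the
first convolution and on the kernel in the second. With $\tau=t-|x-y|$,
\eqref{E} gives
\[
|\p(E*f)(t,x)|\ls\int_{|y|\le M+2,\ \tau>0}\frac{1}{|x-y|^{1/2}}
\int_0^\tau\frac{d\sigma}{\sigma^{1/2}\w{\sigma}\w{\tau-\sigma}}\,dy.
\]
Splitting the inner integral at $\tau/2$ shows that it is
$O(\w{\tau}^{-1})$, and $\w{\tau}\approx q$.
\end{proof}

\section{Energy estimates}\label{sect4}

\subsection{Bootstrap assumptions}

Let $k=2N-30$, so that $k\ge N$. Until Subsection \ref{sect:end} we assume the
hypotheses of Theorem \ref{thm1}, that $u$ exists on $[0,T]$ with $T\ge1$, and
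that on $\cC_T$
\begin{equation}\label{BA}
|u|_k\le\ve_1p^{-1/2}q^{\dl-1/2},\qquad
|\p u|_k\le\ve_1r^{-1/2}q^{\dl-1},\qquad
[u]_k\le\ve_1r^{-3/2}q^{\dl-1/2}.
\end{equation}
Here $\ve_1\ge\ve$, and we require
\begin{equation}\label{eta}
\eta:=\ve_1\sqrt{\ln(2+T)}\le\eta_0,
\end{equation}
where $\eta_0\le1$ is a small constant. Note that $\ve_1\le\eta$.

\subsection{Energy estimates}

In this section $\iint$ denotes integration over $\cC_T$. For $\phi$ supported
in $\cC_T$, define
\begin{align*}
\cE[\phi]&=\sup_{t\le T}\|\p\phi(t)\|_{L^2(\cK)}^2
+\iint\big(r^{-2}|\p\phi|^2+r^{-3}|\Omega\phi|^2+q^{-5/4}|\bar\p\phi|^2\big),\\
\cL[\phi]&=\sup_{t\le T}\|r^{-1}\phi(t)\|_{L^2(\cK)}^2+\iint r^{-3}\phi^2,\\
S[\phi]&=[u]_N|\p\phi|+|\p u|_N[\phi]_0+|\p u|_N^2|\p\phi|.
\end{align*}
The quantity $\cL$ collects the terms of the wrong sign. It is of lower order,
because the definitions give
\begin{equation}\label{lower}
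\cL[Z\phi]\ls\cE[\phi].
\end{equation}

\begin{lemma}\label{lem:mult}
Let $\phi$ and $\psi$ be supported in $\cC_T$, with $\phi|_{\p\cK}=0$. Then
\begin{gather}
\cE[\phi]\ls\|\p\phi(0)\|_{L^2(\cK)}^2+\cL[\phi]
+\iint\big(|P\phi|+S[\phi]\big)\big(|\p\phi|+r^{-1}|\phi|\big),\label{mult}\\
\iint S[\psi]\big(|\p\phi|+r^{-1}|\phi|\big)
\ls\eta\big(\cE[\psi]+\cE[\phi]+\cL[\phi]\big).\label{bilinear}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $\cO$ is star-shaped about the origin. Let
\[
X=X^\mu\p_\mu=(2+q^{-1/4})\p_t+b(r)\p_r,\qquad b(r)=\arctan r,\qquad
\ell=\frac{b(r)}{2r}.
\]
Write $P=g^{\alpha\beta}\p^2_{\alpha\beta}$, where
$g=\operatorname{diag}(1,-1,-1)-h$. The product rule gives
\begin{equation}\label{identity}
\begin{split}
P\phi\,(X\phi+\ell\phi)={}&\p_\alpha\Pi^\alpha
+\frac{b'}2\big(|\p_t\phi|^2+|\p_r\phi|^2\big)
+\Big(\frac br-\frac{b'}2\Big)\frac{|\Omega\phi|^2}{r^2}
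+\frac{|\bar\p\phi|^2}{8q^{5/4}}\\
&-\tfrac12(\Delta\ell)\phi^2+I,
\end{split}
\end{equation}
where
\begin{align*}
\Pi^\alpha={}&g^{\alpha\beta}\p_\beta\phi\,(X\phi+\ell\phi)
-\tfrac12X^\alpha g^{\beta\gamma}\p_\beta\phi\,\p_\gamma\phi
+\tfrac12\phi^2\p_\alpha\ell,\\
I={}&(\p_\alpha h^{\alpha\beta})\p_\beta\phi\,(X\phi+\ell\phi)
-\tfrac12\p_\mu(X^\mu h^{\alpha\beta})\p_\alpha\phi\,\p_\beta\phi
+h^{\alpha\beta}\p_\beta\phi\,\big((\p_\alpha X^\mu)\p_\mu\phi
+\p_\alpha(\ell\phi)\big).
\end{align*}
We have $b'=\w{r}^{-2}\le b/r\approx r^{-1}$. So the last three terms on the
first line of \eqref{identity} control the integrand in $\cE[\phi]$. The next
term is $O(r^{-3}\phi^2)$.

Since $2\le X^0\le3$, $b\le\pi/2$ and $h$ is small, there is $c>0$ with
\[
c|\p\phi|^2-Cr^{-2}\phi^2\le\Pi^0\le C(|\p\phi|^2+r^{-2}\phi^2).
\]
Let $\nu$ be the unit normal on $\p\cK$ that points into $\cK$, so that
$\omega\cdot\nu\ge0$. On the boundary, $\phi=\p_t\phi=0$ and
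$\nabla\phi=\nu\,\p_\nu\phi$. The boundary term produced by
$\p_\alpha\Pi^\alpha$ is therefore
\[
-\sum_{i=1}^2\nu_i\Pi^i=\frac b2(\omega\cdot\nu)
\Big(1+\sum_{i,j=1}^2h^{ij}\nu_i\nu_j\Big)|\p_\nu\phi|^2\ge0.
\]

Next we check that $|I|\ls S[\phi](|\p\phi|+r^{-1}|\phi|)$. The part
$\tilde Q^{\alpha\beta}(\p u)$ of $h^{\alpha\beta}$ is covered by the term
$|\p u|_N^2|\p\phi|$ of $S[\phi]$. The terms that contain $\p X^1$, $\p X^2$
or $\p(\ell\phi)$ are covered by $r^{-1}|\p u||\p\phi|$, because
$|\p X^1|+|\p X^2|+\ell+r|\p\ell|\ls r^{-1}$. Since
$\p_\alpha X^0=-\frac14q^{-5/4}\hat\omega_\alpha$, each remaining term contains
the contraction of $Q^{\alpha\beta\gamma}$ with one of
\[
\p^2_{\alpha\gamma}u\,\p_\beta\phi,\qquad
\p_\gamma\p^{\le1}u\,\p_\alpha\phi\,\p_\beta\phi,\qquad
\p_\gamma u\,\hat\omega_\alpha\,\p_\beta\phi.
\]
By \eqref{null} and \eqref{frame}, a good derivative then falls on
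$\p^{\le1}u$ or on $\phi$, as required. Integrating \eqref{identity} over
$[0,t]\times\cK$ proves \eqref{mult}.

If $\cO$ is star-shaped about another point, we center $b(r)\p_r$ and $\ell$
at that point. Both are smooth on $\R^2$, and the two rotation fields differ
by a constant vector field, so the same bounds hold.

For \eqref{bilinear}, let $\varrho=\ve_1r^{-1/2}q^{-1/4}$. If $q\le r$, then
$r\approx p$. If $q\ge r$, then $q\approx p$. In both cases
$\varrho^2\ls\ve_1^2(r^{-2}+p^{-1})$. Also $\varrho^2\le\ve_1^2r^{-1}$. Hence
\[
\iint\varrho^2|\p\phi|^2\ls\eta^2\cE[\phi],\qquad
\iint\varrho^2r^{-2}\phi^2\le\eta^2\cL[\phi],
\]
and the same holds for $\psi$. By \eqref{BA},
\[
\varrho^{-1}S[\psi]\ls r^{-1}|\p\psi|+q^{-5/8}|\bar\p\psi|+\varrho|\p\psi|,
\]
so $\iint\varrho^{-2}S[\psi]^2\ls\cE[\psi]$. The Cauchy--Schwarz inequality
gives \eqref{bilinear}.
\end{proof}

We apply \eqref{mult} only to $\p_t^iu$ and $\chi Z^au$. At the top order these
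functions are merely $H^1$. As usual, one then mollifies them first and passes
to the limit by Friedrichs' lemma. For $\p_t^iu$ one mollifies in $t$ alone,
which preserves the boundary condition.

\begin{lemma}\label{lem:energy}
If $\eta_0$ is small enough, then $\sum_{|a|\le2N}\cE[Z^au]\ls\ve_1^2$.
\end{lemma}

\begin{proof}
Let $\cE_j=\sum_{|a|\le j}\cE[Z^au]$ and $\cE_{-1}=0$. By \eqref{BA} we have
$u^2\le\ve_1^2\min\{p^{-1},q^{2\dl-2}\}$, so $\cL[u]\ls\ve_1^2$. Fix
$0\le j\le2N$ and put
\[
\Lambda=\ve_1^2+\cE_{j-1}+\eta\,\cE_j.
\]
By \eqref{lower}, $\cL[Z^au]\ls\Lambda$ for $|a|\le j$. By \eqref{F},
\eqref{equiv} and $Pu=0$, we also have
$|PZ^au|\ls\sum_{|c|\le j}S[Z^cu]$ for these $a$.

Time derivatives preserve the boundary condition. Lemma \ref{lem:mult}
therefore gives $\cE[\p_t^iu]\ls\Lambda$ for $i\le j$. Next use \eqref{ellip},
together with the bound $|\p^{\le j-1}F|\ls\ve_1|\p u|_j$ from \eqref{F}. This
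yields
\begin{equation}\label{near}
\sup_{t\le T}\|\p^{\le j+1}u\|_{L^2(\cK_{M+2})}^2
+\int_0^T\|\p^{\le j+1}u\|_{L^2(\cK_{M+2})}^2dt\ls\Lambda.
\end{equation}
In particular, $\cE[(1-\chi)Z^au]\ls\Lambda$ for $|a|\le j$.

Finally, apply Lemma \ref{lem:mult} to $\phi=\chi Z^au$. The commutator
$[P,\chi]Z^au$ is supported in $\cK_{M+2}$ and is $O(|\p^{\le j+1}u|)$, so
\eqref{near} controls its contribution. Thus $\cE[\chi Z^au]\ls\Lambda$.

We have shown that $\cE_j\ls\Lambda$. For small $\eta_0$ this gives
$\cE_j\ls\ve_1^2+\cE_{j-1}$, and induction on $j$ finishes the proof.
\end{proof}

\section{Improved pointwise estimates and proof of Theorem \ref{thm1}}
\label{sect5}

All pointwise estimates in this section hold on $\cC_T$.

\subsection{Decay estimates of the nonlinearity}

\begin{lemma}
We have
\begin{equation}\label{mid}
|\p u|_{k+7}\ls\ve_1r^{-1/2}q^{-2/3},\qquad
[u]_{k+6}\ls\ve_1r^{-3/2}q^{-1/7}.
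\end{equation}
Consequently,
\begin{equation}\label{source}
\begin{aligned}
|F_2|_{k+5}&\ls\ve_1^2r^{-2}q^{-9/8},&\qquad
|F|_{k+5}+|J|_{k+5}&\ls\ve_1^2r^{-1}q^{-4/3},\\
|G|_{k+7}&\ls\ve_1^3r^{-3/2}q^{-2},&
|B|_{k+5}&\ls\ve_1^3r^{-5/2}q^{-4/3}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{high}
|\p u|_{k+28}\ls\ve_1r^{-1/2},\qquad[u]_{k+26}\ls\ve_1r^{-3/2}q.
\end{equation}
Since $k+28=2N-2$, the first bound follows from Lemmas \ref{lem:energy} and
\ref{lem:calc}(i). It implies the second one unless $r\ge\max\{M,q\}$, which
we now assume. Along the ray in \eqref{in} the radius increases and $q$
decreases, so the ray stays in this region. By \eqref{box},
\[
\p_-\bar\p u=\omega\,(F+r^{-1}\p_ru+r^{-2}\Omega^2u)
+\omega^\perp(r^{-1}\Omega\p_-u+r^{-2}\Omega u).
\]
Thus $|\p_-\bar\p u|_j\ls|F|_j+\ve_1r^{-3/2}$ for $j\le k+27$. The last bound
in \eqref{F} gives $|F|_{k+27}\ls\ve_1^2r^{-1}q^{-1/2}$. Hence \eqref{in}
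yields $[u]_{k+27}\ls\ve_1r^{-1}q^{1/2}$. With this, the middle bound in
\eqref{F} gives $|F|_{k+26}\ls\ve_1^2r^{-3/2}$. A second use of \eqref{in}
proves \eqref{high}.

Now interpolate between \eqref{BA} and \eqref{high}, applying Lemma
\ref{lem:calc}(ii) to $\p u$ and to $(\bar\p u,r^{-1}\p u)$. The resulting
exponents of $q$ are
\[
\tfrac{21}{28}(\dl-1)\le-\tfrac23,\qquad
\tfrac{20}{26}(\dl-\tfrac12)+\tfrac6{26}\le-\tfrac17.
\]
This proves \eqref{mid}. By \eqref{F2}, \eqref{BA} and \eqref{mid},
\[
|F_2|_{k+5}\ls\ve_1^2r^{-2}(q^{\dl-7/6}+q^{\dl-8/7})\ls\ve_1^2r^{-2}q^{-9/8}.
\]
The other bounds in \eqref{source} follow from \eqref{F}, \eqref{JGB} and
\eqref{mid}.
\end{proof}

\subsection{Local energy decay and decay of the solution}

Extend $\chi F$, $\chi J$, $\chi G$ and $\chi B$ by zero to
$(-\infty,T]\times\R^2$. They are supported in $\Sigma$.

\begin{lemma}\label{lem:W}
The function $W=E*(\chi F)$ satisfies
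\begin{equation}\label{W}
|W|_{k+5}\ls\ve_1^2q^{-1},\qquad|W|_{k+5}\ls\eta\ve_1(pq)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\Psi(t,r\omega)=r^{-1/2}\int_0^r(r-s)^{1/2}(\chi G)(t-s,(r-s)\omega)\,ds.
\]
Then $\Psi$ is supported in $\Sigma$, and $\p_+(r^{1/2}\Psi)=r^{1/2}\chi G$.
The integration commutes with $\p_t,\p_r,\p_\theta$, and $q$ is constant along
the ray. So \eqref{polar} and \eqref{source} give
\begin{equation}\label{Psi}
|\Psi|_{k+7}\ls\ve_1^3r^{-1/2}q^{-2}\ln(2+r).
\end{equation}
Hence $\Psi$ satisfies both bounds in \eqref{W}. For the second one we use
\eqref{weights}, \eqref{eta} and $r\le T+M$.

By \eqref{box} and \eqref{structure},
\[
\Box(W-\Psi)=\p_\alpha(\chi J^\alpha)+\tilde B,\qquad
\tilde B=\chi B+\chi'G-J^\alpha\p_\alpha\chi+r^{-2}(\Omega^2+\tfrac14)\Psi.
\]
From \eqref{source} and \eqref{Psi} we get
\[
r|\chi J|_{k+5}+r^2|\p_\alpha(\chi J^\alpha)|_{k+5}+r^{9/4}|\tilde B|_{k+5}
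\ls\ve_1^2q^{-9/8}.
\]
Moreover, $Z^a\p_\alpha(\chi J^\alpha)=\p_\alpha J_a^\alpha$, where each
$J_a^\alpha$ is a constant combination of the $Z^c(\chi J^\beta)$ with
$|c|\le|a|$. Lemma \ref{lem:div} therefore gives
$|W-\Psi|_{k+5}\ls\ve_1^2(pq)^{-1/2}$, and \eqref{W} follows.
\end{proof}

\begin{lemma}\label{lem:u}
Let $(w,d)=(u,\ve)$ or $(w,d)=(u-w_{hom},0)$. Then, for every $R>1$,
\begin{align}
\|\p^{\le k+5}w(t)\|_{L^2(\cK_R)}&\ls(d+\ve_1^2)\w{t}^{-1},\label{w:loc}\\
|w|_{k+2}&\ls(d+\eta\ve_1)p^{-1/2}q^{\dl-1/2},\label{w:pw}\\
|\p w|_k&\ls(d+\ve_1^2)q^{-1}.\label{w:int}
\end{align}
\end{lemma}

\begin{proof}
We may assume $R\ge M+2$. In both cases $\Box w=F$. The function $w-\chi W$
has the same initial and boundary values as $w$, and
\[
\Box(w-\chi W)=(1-\chi^2)F+[\Delta,\chi]W.
\]
The right side is supported in $\{r\le M+2\}$. By \eqref{source} and
\eqref{W}, its derivatives of order at most $k+4$ are $O(\ve_1^2\w{t}^{-1})$.
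So \eqref{loc} and \eqref{W} give \eqref{w:loc}. By the Sobolev embedding,
\begin{equation}\label{w:near}
|w|_{k+3}\ls(d+\ve_1^2)\w{t}^{-1}\qquad\text{for }r\le M+2.
\end{equation}
This proves \eqref{w:pw} and \eqref{w:int} for $r\le M+2$.

For $r\ge M+2$ we use
\[
\chi w=W-E*f,\qquad f=[\Delta,\chi]w.
\]
The source $f$ is supported in $\Sigma\cap\{r\le M+2\}$, and
$|f|_{k+2}\ls(d+\ve_1^2)\w{t}^{-1}$ by \eqref{w:near}. Now \eqref{w:pw}
follows from \eqref{W} and Lemma \ref{lem:barrier} with $\lambda=\dl$.
Likewise, \eqref{w:int} follows from \eqref{W} and Lemma \ref{lem:compact}.
\end{proof}

\subsection{Decay estimates of the derivatives}

\begin{lemma}\label{lem:improve}
Let $D=\ve+\eta\ve_1$. There is a constant $C_1\ge1$ such that \eqref{BA}
holds with $C_1D$ in place of $\ve_1$.
\end{lemma}

\begin{proof}
Estimate \eqref{w:pw} gives the bound for $|u|_k$. It also gives the other two
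bounds when $r\le M$. So let $r\ge M$, and put $U=r^{1/2}u$. By \eqref{box}
and \eqref{structure},
\begin{equation}\label{transport}
\p_-(\p_+U-r^{1/2}G)=\Theta:=r^{1/2}(F_2+B)+r^{-3/2}(\Omega^2+\tfrac14)u.
\end{equation}
By \eqref{source} and \eqref{w:pw}, $|\Theta|_k\ls Dr^{-3/2}q^{\dl-1}$.

Apply \eqref{in}, and split the integral at $\rho=p/4$. This gives
\[
|\p_+U-r^{1/2}G|_k\ls D\int_r^{p/2}\rho^{-3/2}(p-2\rho)^{\dl-1}d\rho
\ls Dr^{-1/2}p^{\dl-1}.
\]
Together with \eqref{source}, \eqref{w:pw} and \eqref{weights}, it follows that
\begin{equation}\label{good}
|\bar\p u|_k\ls r^{-1/2}|\p_+U|_k+r^{-1}|u|_{k+1}
\ls Dr^{-1}p^{-1/2}q^{\dl-1/2}.
\end{equation}

Next write \eqref{transport} as $\p_+\p_-U=\Theta+\p_-(r^{1/2}G)$, and apply
\eqref{out}. By \eqref{w:pw}, the term at $r=M$ is $O(Dq^{\dl-1})$. Therefore
\[
|\p_-U|_k\ls Dq^{\dl-1}
+\int_M^r\big(D\rho^{-3/2}q^{\dl-1}+\ve_1^3\rho^{-1}q^{-2}\big)d\rho
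\ls Dq^{\dl-1},
\]
because $\ve_1^3\ln(2+T)=\eta^2\ve_1\le D$. Hence
\[
|\p u|_k\ls r^{-1/2}|\p_-U|_k+r^{-1}|u|_k+|\bar\p u|_k\ls Dr^{-1/2}q^{\dl-1}.
\]
This and \eqref{good} give $[u]_k\ls Dr^{-3/2}q^{\dl-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lem:local} we can fix $A\ge4C_1$ such that \eqref{BA} holds with
$T=1$ and $\ve_1=A\ve$ for all small $\ve$. For $1\le T\le e^{\kappa/\ve^2}$
we have
\[
\eta^2=A^2\ve^2\ln(2+T)\le A^2(\kappa+2\ve^2).
\]
Choose $\kappa$ and $\ve_0$ so small that $\eta\le\min\{\eta_0,1/(4C_1)\}$.
Then $C_1D\le\ve_1/2$. By Lemma \ref{lem:improve}, whenever \eqref{BA} holds
on $\cC_T$, it holds there with $\ve_1/2$ in place of $\ve_1$.

By continuity, \eqref{BA} holds as long as the solution exists and
$t\le e^{\kappa/\ve^2}$. Lemma \ref{lem:energy} then gives
\eqref{thm:energy}. It also bounds $\|u(t)\|_{L^2}$ on finite time intervals,
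by integration in $t$. So Lemma \ref{lem:local} shows that $u$ exists on
$[0,e^{\kappa/\ve^2})$.

In view of \eqref{weights} and \eqref{equiv}, estimates \eqref{thm:a} and
\eqref{thm:c} are contained in \eqref{BA}. Estimate \eqref{thm:b} follows from
the second bound in \eqref{BA} when $q\ge r$, and from the third when
$q\le r$. Since $q\approx\w{t}$ for $r\le t/2$, \eqref{w:int} gives
\eqref{thm:d}. Since $k+5=2N-25$, \eqref{w:loc} gives \eqref{thm:loc}.
\end{proof}

\end{document}
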